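# Distribution-free inference of mutual information under unknown interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver with $N$ antennas must estimate the mutual information of a known MIMO link from $M$ samples of unknown interference, with $M$ comparable to $N$. Known G-estimators rely on a structural model for the interference. We show that no function of the sample covariance matrix remains consistent once the interference may be bursty. We then construct an estimator, the value of a concave program, that needs no such model. The interference may be non-Gaussian, bursty, arbitrarily ill-conditioned, and correlated in time in an unknown and nonseparable way. Under moment and mixing conditions, the estimator is consistent as soon as $M\ge(1+\epsilon)\lambda$, where $\lambda\geq N$ is an effective dimension defined by fourth moments. This threshold cannot be lowered. The error equals an explicit linear term up to $N^{-1+o(1)}$, which gives efficient confidence intervals when that term dominates. For white Gaussian samples, the new estimator matches the known G-estimator at the scale of its fluctuations.

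## I. Introduction

A cognitive receiver has to assess the rate of a link from a short record of interference. When the record is not much longer than the array size, substituting the sample covariance matrix in the mutual information formula gives a biased answer. Kammoun, Couillet, Najim and Debbah [1] removed this bias by G-estimation [2], [3], and proved a central limit theorem for the resulting estimator. Their motivation was packet-switched interference, but their model consists of independent Gaussian samples with a common covariance. Packet traffic switches on and off, and multipath correlates successive samples. This raises the question of when the rate can be inferred without a model of the interference.

Existing results fall into two groups. The first treats $M\asymp N$ under structural assumptions: Gaussian samples [4], independent components [5], [6], elliptical laws [7], or separable space-time correlation [8]. Recent local laws replace independent components by concentration of quadratic forms [9], which fails for on-off traffic. The second group uses unbiased polynomial statistics. Kong and Valiant [10] estimate bounded spectra in this way, and [11], [12] treat smooth functionals of general independent samples. The widest range that we know there for efficient inference on functionals of an inverse covariance is $N\log^2M=o(M)$, obtained by Chang and Kuchibhotla [12] under four moments.

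This article reaches the regime $M\asymp N$ for general, temporally dependent interference, and finds the exact sample threshold. The estimator of [1] maximizes a concave function of one scalar. We replace that scalar by one Hermitian matrix for each group of consecutive samples.

Several ingredients have precedents. For independent samples, the population version of our weights is the leverage correction of Niu, Liao, Ling and Mahoney [13]. They use known population leverage scores and at least a constant times $N\log N$ samples to debias an inverse. Our optimality equations have the form of the adaptive TAP equations of Opper and Winther [14]. Our proof adds samples one at a time, as in barrier arguments [15], and makes the resolvent nearly a martingale, as in the method of random characteristics [16].

Section II describes the model. Section III contains the estimator, its expansion and the impossibility results. Section IV studies fluctuations, and Section V concludes. Proofs are in the appendices.

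*Notations.* The spectral and Frobenius norms are $\|\cdot\|$ and $|\cdot|$, the Frobenius inner product is $\langle\cdot,\cdot\rangle$, and $\preceq$ is the Loewner order. An event holds *with overwhelming probability* (w.o.p.) if, for every $q$, it fails with probability at most $M^{-q}$ for large $M$. We write $Z=\tilde O(a)$ if, for every $\kappa>0$, $\|Z\|\le M^\kappa a$ w.o.p. The letter $K$ denotes a constant that may change from line to line.

## II. System model and problem setting

### A. System model

The channel matrix $H$ has $N$ rows and is known. After subtracting the useful signal, the receiver observes interference plus noise,
$$Y=[Y_1,\dots,Y_n]\in\mathbb C^{N\times M},\qquad Y_k\in\mathbb C^{N\times b},\qquad M=nb .$$
We call the $Y_k$ packets. Set $\Sigma=\frac1b\mathbb E\,Y_1Y_1^*$ and $S=\frac1MYY^*$. The target is
$$\mathcal I=\frac1N\log\det(\Sigma+HH^*)-\frac1N\log\det\Sigma .$$
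For white Gaussian samples this is the mutual information per antenna. For other interference it is the usual Gaussian lower bound on the rate achieved by Gaussian inputs [17]. We treat one coherence interval; several intervals are handled by averaging, as in [1].

### B. The asymptotic regime

**Assumption 1.** The packets are i.i.d., $\Sigma$ is invertible, $M\to\infty$ and $b=M^{o(1)}$.

**Assumption 2.** There are constants $K_p$ such that every column $y$ of $Y_1$ satisfies $\|u^*y\|_{L^p}\le K_p(u^*\Sigma u)^{1/2}$ for all $u\in\mathbb C^N$ and $p\ge2$.

Dependence inside a packet is arbitrary, and no bound is placed on $\Sigma$ or $H$. Corollary 1 below removes the independence between packets. With $\tilde Y_1=\Sigma^{-1/2}Y_1$, define the *effective dimension*
$$\lambda=\sup_{Z=Z^*,\ |Z|=1}\ \frac1b\,\mathbb E\,|\tilde Y_1^*Z\tilde Y_1|^2 .$$

**Assumption 3.** For a fixed $\epsilon\in(0,1)$, $N\ge\epsilon M$ and $\lambda\le(1-\epsilon)M$.

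Taking $Z=I/\sqrt N$ shows that $\lambda\ge N$. In the following examples $z\sim\mathcal{CN}(0,\Sigma)$.

| Interference | $\lambda$ |
|---|---|
| Gaussian samples $z$, $b=1$ | $N+1$ |
| On-off samples $\xi z/\sqrt\alpha$, $\xi\sim\mathrm{Bernoulli}(\alpha)$, $b=1$ | $(N+1)/\alpha$ |
| Gaussian packets with covariance $R\otimes\Sigma$, $\operatorname{tr}R=b$ | $N\operatorname{tr}(R^2)/b+b$ |
| Any law, $b=1$ | at most $K_4^4N$ |

## III. Convergence of the mutual information estimators

### A. Estimators built on the sample covariance matrix

The G-estimator $\hat{\mathcal I}_{\rm G}$ of [1] depends on the data only through $S$. Every such estimator fails in the present model.

**Theorem 1.** Let $b=1$, $H=I$ and $N/M\to c$, with $0<c<\alpha<1$. Let $\mathcal P$ consist of the Gaussian laws $\mathcal{CN}(0,\Sigma)$ and the on-off law with activity $\alpha$ and covariance $I$. There is $\kappa_0>0$ such that every estimator $\tilde{\mathcal I}$ that is a function of $S$ satisfies
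$$\liminf_{M\to\infty}\ \sup_{P\in\mathcal P}P\big(|\tilde{\mathcal I}-\mathcal I|\ge\kappa_0\big)\ge\tfrac12 .$$

*Proof.* See Appendix D.

### B. A distribution-free G-estimator

Let $\mathcal V$ be the real space of Hermitian block-diagonal matrices $\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_n)$ with $b\times b$ blocks. For $A\succeq0$ with $A+S$ invertible, put $\Pi=I_M-\frac1MY^*(A+S)^{-1}Y$ and
$$F_A(\Delta)=\log\det(A+S)+\log\det\big(I+\Pi^{1/2}\Delta\Pi^{1/2}\big)-\operatorname{tr}\Delta .$$
Call $\Delta$ *feasible* if $I+\Pi^{1/2}\Delta\Pi^{1/2}$ is positive definite. Define
$$\hat L(A)=\max_{\Delta\in\mathcal V\text{ feasible}}F_A(\Delta),\qquad \hat{\mathcal I}=\frac{\hat L(HH^*)-\hat L(0)}N .\tag{1}$$
Set $\hat L(A)=0$ if the maximum is not defined. The program is concave, and does not use $\lambda$ or the constants $K_p$.

The value $F_A(0)$ is the plug-in estimate. Also
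$$F_A((y-1)I)=\log\det(yA+S)+(M-N)\log y+M(1-y),$$
so restricting (1) to scalar matrices gives exactly $\hat{\mathcal I}_{\rm G}$.

Our main result is the following.

**Theorem 2.** Let Assumptions 1–3 hold, and let $A\succeq0$ be deterministic. Then w.o.p. $F_A$ has a unique maximizer $\hat\Delta(A)$, and
$$\hat L(A)-\log\det(A+\Sigma)=\operatorname{tr}(A+\Sigma)^{-1}(S-\Sigma)+\tilde O(1),\tag{2}$$
$$\sum_{k=1}^n\Big|\hat\Delta_k(A)+\tfrac1MY_k^*(A+\Sigma)^{-1}Y_k\Big|^2=\tilde O(1).\tag{3}$$
In particular, with $\Omega=\Sigma^{-1}-(\Sigma+HH^*)^{-1}$,
$$\hat{\mathcal I}-\mathcal I=-\frac1N\operatorname{tr}\Omega(S-\Sigma)+\tilde O(N^{-1})=\tilde O(M^{-1/2}).\tag{4}$$
These estimates are uniform in $A$, $H$ and the law of the packets.

*Proof.* The full argument is in Appendices A–C. It has three steps.

1. We evaluate $F_A$ at the oracle point $\Delta^0_k=-\frac1MY_k^*(A+\Sigma)^{-1}Y_k$. Starting from $A+\Sigma$, we replace $\Sigma/n$ by one weighted packet at a time. The associated resolvent is nearly a martingale, and the condition $\lambda<M$ keeps it bounded.
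2. Along the same path, the Hessian of $F_A$ acquires an approximate triangular factorization. This bounds its inverse.
3. A duality identity shows that maximizing changes the value and the weights by only $\tilde O(1)$. ∎

The packets need not be physical. They can be cut from a single record.

**Corollary 1.** Let $(y_t)$ be a strictly stationary process with absolute regularity coefficients $\beta(m)\le M_0^Ke^{-m/K}$, observed at $M_0$ consecutive times. Form packets of length $b=\lceil\log^3M_0\rceil$, separated by gaps of length $\lceil\log^2M_0\rceil$, so that $M=(1-o(1))M_0$. If Assumptions 2 and 3 hold for the law of one packet, then Theorem 2 and part 1 of Theorem 4 remain valid.

*Proof.* By Berbee's coupling lemma [18], the packets coincide with i.i.d. copies outside an event of probability $n\beta(\lceil\log^2M_0\rceil)$. This is smaller than any power of $M^{-1}$. ∎

### C. The sample threshold

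For no value of $\lambda/N\geq1$ can the condition $M>\lambda$ be relaxed, even when a noise floor is known.

**Theorem 3.** Fix $\alpha\in(0,1]$ and $\epsilon\in(0,1)$, and let $H=I$ and $b=M^{o(1)}$. Let the columns of $Y$ be i.i.d. on-off samples with activity $\alpha$. Then Assumptions 1 and 2 hold and $\lambda=(N+1)/\alpha+b-1$. If $M\le(1-\epsilon)\lambda$, every estimator satisfies
$$\liminf_{M\to\infty}\ \sup_{\Sigma\succeq I}P_\Sigma\big(|\tilde{\mathcal I}-\mathcal I|\ge\epsilon/12\big)\ge\tfrac12 .$$

*Proof.* See Appendix D.

## IV. Fluctuations of the estimator

Put $\psi_k=\frac1M\operatorname{tr}Y_k^*\Omega Y_k$ and $\sigma^2=n\operatorname{Var}\psi_1$. For on-off interference with $\alpha<1$ and $\operatorname{tr}\Omega\Sigma\asymp N$, one has $\sigma^2\asymp M$. The optimal weights provide an estimate of $\sigma$:
$$\hat\psi_k=\operatorname{tr}\big(\hat\Delta_k(HH^*)-\hat\Delta_k(0)\big),\qquad\hat\sigma^2=\sum_k\Big(\hat\psi_k-\frac1n\sum_j\hat\psi_j\Big)^2 .$$

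**Theorem 4.** Let Assumptions 1–3 hold, and suppose $\sigma\ge M^{\kappa}$ for some $\kappa>0$.

1. $\hat\sigma/\sigma\to1$ in probability, and $N(\hat{\mathcal I}-\mathcal I)/\hat\sigma\to\mathcal N(0,1)$ in distribution.
2. The variance $\sigma^2$ is optimal. There are packet laws $P_t$, whose densities relative to the given law tend uniformly to $1$ for bounded $t$, with the following property. For every estimator $\tilde{\mathcal I}$ and every bounded, continuous, even loss $\ell$ that is nondecreasing on $\mathbb R_+$,
$$\lim_{r\to\infty}\liminf_{M\to\infty}\sup_{|t|\le r}\mathbb E_t\,\ell\big(N(\tilde{\mathcal I}-\mathcal I(P_t))/\sigma\big)\ge\mathbb E\,\ell(\zeta),\qquad\zeta\sim\mathcal N(0,1).$$
Equality holds for $\hat{\mathcal I}$.

For white Gaussian samples $\sigma$ is bounded, so Theorem 4 does not apply. The next result shows that nothing is lost in that case. Let $(\hat y-1)I$ maximize $F_A$ among scalar matrices, and put
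$$C_{\rm G}=\Pi\big(I+(\hat y-1)\Pi\big)^{-1},\qquad v(A)=\tfrac1M\operatorname{tr}C_{\rm G}^2-1 .$$
Define $\hat{\mathcal I}_{\rm c}=\hat{\mathcal I}-\big(v(HH^*)-v(0)\big)/(2N)$.

**Theorem 5.** Under Assumptions 1–3, $0\le v(A)\le N/(M-N)$ whenever $A+S$ is invertible. Hence (4) and Theorem 4 also hold for $\hat{\mathcal I}_{\rm c}$. If moreover $b=1$ and the samples are $\mathcal{CN}(0,\Sigma)$, then
$$N(\hat{\mathcal I}_{\rm c}-\hat{\mathcal I}_{\rm G})\to0\quad\text{in probability}.$$

Thus, under the hypotheses of [1], $\hat{\mathcal I}_{\rm c}$ has the same Gaussian limit as $\hat{\mathcal I}_{\rm G}$. Both theorems are proved in Appendix E.

## V. Conclusion

Fast inference of the mutual information does not require a model of the interference. One concave program succeeds once the number of samples exceeds the effective dimension $\lambda$. Below that threshold, no method succeeds uniformly. We have not treated heavy tails, long memory, the window $M/\lambda\to1$, or the limit law for non-Gaussian interference with $\sigma=M^{o(1)}$. The results are asymptotic and have not been tested numerically.

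## Appendix A. Two deterministic lemmas

Write $X=Y/\sqrt M$ and $F=F_A$. For feasible $\Delta$, set
$$O=\Pi^{1/2}(I+\Pi^{1/2}\Delta\Pi^{1/2})^{-1/2},\qquad C=C(\Delta)=OO^* .$$
Let $\mathcal D$ be the orthogonal projection onto $\mathcal V$. Put $g=I-\mathcal D(C)$, and $\mathcal K h=\mathcal D(ChC)$ for $h\in\mathcal V$. Then $-g$ and $-\mathcal K$ are the gradient and Hessian of $F$, and $\langle h,\mathcal Kh\rangle=|O^*hO|^2$.

**Lemma 1.** Suppose that
$$\mathcal L=\begin{pmatrix}A&X\\X^*&-I-\Delta\end{pmatrix}$$
has $N$ positive and $M$ negative eigenvalues. Then $A+S$ is invertible, $\Delta$ is feasible, $F(\Delta)=\log|\det\mathcal L|-\operatorname{tr}\Delta$, and the lower right block of $\mathcal L^{-1}$ is $-C(\Delta)$.

*Proof.* A null vector of $A+S$ would give a null vector of $\mathcal L$. If $A$ is invertible, then $\Pi^{-1}=I+X^*A^{-1}X$. The Schur complement of $A$ in $\mathcal L$ is therefore $-(\Pi^{-1}+\Delta)$, and all claims follow. In general, apply this to $A+tI$ and let $t\downarrow0$. The determinant identity shows that the limiting matrix $I+\Pi^{1/2}\Delta\Pi^{1/2}$ is nonsingular. ∎

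Let $\chi(Z)=\operatorname{tr}Z-\log\det(I+Z)\ge0$.

**Lemma 2.** Let $\Delta$ be feasible, let $\theta\in\mathcal V$, and suppose $\Theta=O^*\theta O$ satisfies $\|\Theta\|\le1/2$. If $\Delta+h$ is feasible, then
$$F(\Delta+h)-F(\Delta)=\chi(\Theta)-\chi(R)-\langle h,g-\mathcal K\theta\rangle,$$
where $I+R=(I+\Theta)^{1/2}(I+O^*hO)(I+\Theta)^{1/2}$.

*Proof.* The left side is $\log\det(I+O^*hO)-\operatorname{tr}h$. Substitute
$$\operatorname{tr}h=\operatorname{tr}\big(O^*hO(I+\Theta)\big)+\langle h,g-\mathcal K\theta\rangle=\operatorname{tr}R-\operatorname{tr}\Theta+\langle h,g-\mathcal K\theta\rangle .\qquad∎$$

## Appendix B. Analysis of the oracle point

Multiplying $Y$ by $(A+\Sigma)^{-1/2}$ and transforming $A$ accordingly leaves $\Pi$ and both sides of (2) unchanged. We may therefore assume
$$A=I-\Gamma,\qquad \Gamma=n\,\mathbb EX_kX_k^*\preceq I,\qquad\Delta_k^0=-X_k^*X_k,$$
where $X_k=Y_k/\sqrt M$. Changing the sign of a packet does not change $F$ or the assertions below. We may thus also assume that $X_k$ is symmetric.

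**Proposition 1.** W.o.p., $A+S$ is invertible and $\Delta^0$ is feasible. At $\Delta^0$:

(a) $F(\Delta^0)=\operatorname{tr}(S-\Gamma)+\tilde O(1)$;

(b) $\|C\|=\tilde O(1)$, and all entries of $C-I$ are simultaneously $\tilde O(M^{-1/2})$;

(c) $\|\mathcal K^{-1}\|=\tilde O(1)$.

### A. Mathematical tools

Write $Z\lesssim a$, or $Z=O_*(a)$, if $(\mathbb E\|Z\|^p)^{1/p}\le K_{p,\kappa}M^\kappa a$ for all $p$ and all $\kappa>0$. This implies $Z=\tilde O(a)$. It is preserved by products, conditional expectations and maxima over polynomially many terms. Note that $b\lesssim1$.

Let $\mathbb E_k$ denote expectation given $X_1,\dots,X_{k-1}$. If $T$ is independent of $X_k$, Assumption 2 and Minkowski's inequality bound the conditional $L^p$ norm of $|TX_k|$ by $K_p|T|/\sqrt n$. Hence $X_k\lesssim1$. By Cauchy–Schwarz, $Z\lesssim a$ implies $\mathbb E_k[X_kZX_k^*]\lesssim a/M$.

Put $\mathsf N_p(Z)=(\mathbb E\operatorname{tr}(Z^*Z)^{p/2})^{1/p}$. We use the noncommutative Burkholder inequality [19]. For Hermitian martingale differences $d_k$ and $p\ge2$,
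$$\mathsf N_p\Big(\sum d_k\Big)\le c_p\Big(\sum\mathsf N_p(d_k)^p\Big)^{1/p}+c_p\,\mathsf N_{p/2}\Big(\sum\mathbb E_kd_k^2\Big)^{1/2},\tag{5}$$
where $c_p$ depends only on $p$. In particular, if the matrices have polynomial size and $d_k\lesssim a_k$, then $\sum d_k\lesssim(\sum a_k^2)^{1/2}$.

### B. A weight matrix

The map $\Phi(Z)=n\,\mathbb E[X_1X_1^*ZX_1X_1^*]$ preserves the Loewner order. It is self-adjoint on Hermitian matrices, and
$$0\le\langle Z,\Phi Z\rangle=n\,\mathbb E|X_1^*ZX_1|^2\le(\lambda/M)|Z|^2\le(1-\epsilon)|Z|^2 .$$
Hence $B=\sum_{j\ge0}((1+\epsilon)\Phi)^j(4I)$ converges, and $B=4I+(1+\epsilon)\Phi(B)\succeq4I$. For unit $u$,
$$|u^*\Phi(Z)u|\le\langle uu^*,\Phi(uu^*)\rangle^{1/2}|Z|\le K_4^2n^{-1/2}|Z| .$$
Since $|B|\le K\sqrt N$, this gives $\|B\|\le K\sqrt b\lesssim1$. Define
$$f_k=X_k^*BX_k+2I,\qquad\Lambda=n\,\mathbb E[X_kf_kX_k^*]=\Phi(B)+2\Gamma\preceq B/(1+\epsilon).$$

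We work in $\mathbb C^N\oplus\mathbb C^M$. Let $J$ be the inclusion of $\mathbb C^N$, and $P_k$ the inclusion of the $b$ coordinates of packet $k$. Set $B_k=(B-\frac kn\Lambda)\oplus I_M$. Then
$$B_k\succeq\tfrac\epsilon2B_0\succeq\tfrac\epsilon2I,\qquad J\Lambda J^*\preceq\epsilon^{-1}B_k .\tag{6}$$

### C. The stopped recursion

Fix $0<\gamma<1/100$ and put $\varrho=M^\gamma$. Starting from $G_0=I_N\oplus(-I_M)$, define
$$G_k'=\big(I-\tfrac1nG_{k-1}J\Gamma J^*\big)^{-1}G_{k-1},\qquad W_k=G_k'JX_k,\qquad U_k=W_k-P_k,$$
$$\delta_k=X_k^*(J^*G_k'J-I)X_k,\qquad D_k=P_kP_k^*-U_k\omega_kU_k^*,\qquad G_k=G_k'+D_k .$$
Here $\omega_k=(I+\delta_k)^{-1}$ if $\|\delta_k\|\le1/2$, and $\omega_k=I$ otherwise. By induction, $G_{k-1}P_j=G_k'P_j=-P_j$ and $P_j^*W_k=0$ for $j\ge k$. Put
$$T_k=G_kB_kG_k,\qquad Z_k=\omega_kU_k^*B_kU_k\omega_k,\qquad\eta_k=\varrho^3M^{-1/2}\big(1+\tfrac1{\epsilon n}\big)^k .$$
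Call step $k$ *admissible* if

(i) $\|G_{k-1}\|\le\varrho$;

(ii) $\mathbb E_k[X_kZ_kX_k^*]\preceq\Lambda/n+M^{-3}I$;

(iii) $\pm\mathbb E_k[X_k(I-\omega_k)X_k^*]\preceq\eta_k\Lambda/n+M^{-3}I$.

Let $\tau\le n$ be the number of consecutive admissible steps from the start, and freeze $G_k$ and $T_k$ after $\tau$. Let $\mathcal A_k=\{\tau\ge k-1,\ \|G_{k-1}\|\le\varrho\}$. Both $\{k\le\tau\}$ and $\mathcal A_k$ are determined by $X_1,\dots,X_{k-1}$. Below, increments carry the indicator of $\{k\le\tau\}$, and $W_k,\delta_k,Z_k$ carry that of $\mathcal A_k$.

On $\mathcal A_k$, for unit $u$ determined by the past,
$$G_k'-G_{k-1}\lesssim\varrho^2/M,\qquad W_k\lesssim\varrho,\qquad W_k^*u\lesssim\varrho M^{-1/2}.$$
Since $\omega_k$ is even and $W_k$ is odd in $X_k$, we have $G_k-G_{k-1}=d_k+r_k+s_k$, where
$$d_k=D_k-\mathbb E_kD_k,\qquad s_k=P_k\,\mathbb E_k[I-\omega_k]\,P_k^*,\qquad r_k=G_k'-G_{k-1}-\mathbb E_k[W_k\omega_kW_k^*].$$
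The identities $G_k'-G_{k-1}=\frac1nG_k'J\Gamma J^*G_{k-1}$ and $\mathbb E_kW_kW_k^*=\frac1nG_k'J\Gamma J^*G_k'$ give
$$r_k=G_{k-1}J\,\mathbb E_k[X_k(I-\omega_k)X_k^*]\,J^*G_{k-1}+O_*(\varrho^3M^{-2})\lesssim\varrho^5M^{-3/2},\tag{7}$$
where the last bound uses (iii). For unit $u,w\in\ker P_k^*$ determined by the past, $D_ku=-U_k\omega_kW_k^*u$. Hence
$$w^*d_ku\lesssim\varrho^2/M,\qquad d_ku\lesssim\varrho^2M^{-1/2}.\tag{8}$$

**Step 1: $T_k$ is nearly a supermartingale.** All forms in this step are restricted to $\ker P_k^*$. On that space $G_k=z+d_k$, where $z=G_{k-1}+r_k$ is determined by the past and preserves $\ker P_k^*$. By (7) and (ii),
$$zB_kz=T_{k-1}-\tfrac1nG_{k-1}J\Lambda J^*G_{k-1}+O_*(\varrho^6M^{-3/2}),$$
$$\mathbb E_k[d_kB_kd_k]\preceq\mathbb E_k[D_kB_kD_k]=G_k'J\,\mathbb E_k[X_kZ_kX_k^*]\,J^*G_k'\preceq\tfrac1nG_{k-1}J\Lambda J^*G_{k-1}+O_*(\varrho^3M^{-2}).$$
The terms in $\Lambda$ cancel, so $\mathbb E_kT_k\preceq T_{k-1}+O_*(\varrho^6M^{-3/2})$. By (8), $w^*(T_k-\mathbb E_kT_k)u\lesssim\varrho^4/M$.

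We sum the increments and apply (5) entrywise. This is done once on the columns of $JX_k$, conditionally on $X_k$, and once on those of $P_i$. Since $G_iP_i=U_i\omega_i$, we obtain
$$X_k^*J^*T_jJX_k\preceq X_k^*BX_k+O_*(\varrho^6M^{-1/2})\qquad(j<k),\tag{9}$$
$$P_i^*T_jP_i\preceq Z_i+O_*(\varrho^6M^{-1/2})\qquad(i\le j,\text{ on }\{i\le\tau\}).\tag{10}$$

**Step 2: the matrices $\delta_k$ are small.** On $\mathcal A_k$,
$$\delta_k=\sum_{j<k}X_k^*J^*(d_j+r_j)JX_k+O_*(\varrho^2/M).$$
By (8) and (5), the martingale part is $O_*(\varrho^2M^{-1/2})$. By (7), (iii) and (6),
$$\pm r_j\preceq\frac{\eta_j}{\epsilon n}T_{j-1}+O_*(\varrho^3M^{-2}).$$
Use (9) and $\frac1{\epsilon n}\sum_{j=1}^{k-1}\eta_j=\eta_k-\eta_1$ to get
$$\pm\delta_k\preceq(\eta_k-\eta_1)X_k^*BX_k+O_*(\varrho^2M^{-1/2}).$$
In particular $\delta_k\lesssim\varrho^3M^{-1/2}$. We also have $I-\omega_k=\delta_k+O(\|\delta_k\|^2)$ and $U_k^*B_kU_k=W_k^*B_kW_k+I$. Then (9) gives
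$$Z_k\preceq X_k^*BX_k+I+O_*(\varrho^6M^{-1/2}).$$
Thus $Z_k\lesssim1$, and w.o.p. on $\mathcal A_k$,
$$Z_k\preceq f_k-\tfrac12I,\qquad\pm(I-\omega_k)\preceq\eta_kf_k .\tag{11}$$
Multiply (11) by $X_k$ and $X_k^*$, and apply $\mathbb E_k$. By Cauchy–Schwarz and Markov's inequality, the exceptional event contributes at most $M^{-3}I$ w.o.p. Hence (ii) and (iii) hold w.o.p. on $\mathcal A_k$.

**Step 3: the norm stays bounded.** Let a tilde denote multiplication by $B_0^{1/2}$ on both sides. By (6),
$$D_kB_0D_k\preceq K\big(W_kZ_kW_k^*+P_k(I+Z_k)P_k^*\big).$$
Condition (ii) gives $\mathbb E_k[W_kZ_kW_k^*]\preceq\frac2nG_k'B_0G_k'$. Condition (i) and the definition of $G'_k$ give $(\tilde G_k')^2\preceq4\tilde G_{k-1}^2$. Therefore
$$\mathbb E_k\tilde d_k^{\,2}\preceq\frac Kn\tilde G_{k-1}^2+KP_k(I+\mathbb E_kZ_k)P_k^*,$$
with $K$ independent of $b$. The last terms have orthogonal ranges for different $k$. Moreover $\tilde d_k\lesssim1$, $\tilde G_0\lesssim1$ and $\sum_{j\le k}(\tilde r_j+\tilde s_j)\lesssim1$. Inequality (5) now yields, for every $\kappa>0$,
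$$\mathsf N_p(\tilde G_k)^2\le K_{p,\kappa}M^{4/p+\kappa}+\frac{Kc_p^2}n\sum_{j<k}\mathsf N_p(\tilde G_j)^2 .$$
Gronwall's lemma, with $p$ arbitrarily large, gives $G_k\lesssim1$. Thus (i) holds w.o.p. at every step. Together with Step 2, this proves that w.o.p. $\tau=n$ and $\max_k\|\delta_k\|\le1/2$.

### D. Proof of (a) and (b)

Let $\mathcal L_k$ be the matrix of Lemma 1 with $A$ replaced by $I-\frac kn\Gamma$, with $X_j$ and $\Delta_j$ set to zero for $j>k$, and with $\Delta_j=\Delta_j^0$ for $j\le k$. On the event just obtained, $G_k=\mathcal L_k^{-1}$ by block inversion.

Each step preserves the inertia. Subtracting $J\Gamma J^*/n$ crosses no singular matrix, by (i). Adding packet $k$ replaces a block $-I$ by a block whose Schur complement is $-(I+\delta_k)$, which is negative definite. Lemma 1 therefore applies to $\mathcal L_n$.

With $Q_k=J^*G_k'J$, the same two operations give
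$$\log|\det\mathcal L_n|=\sum_k\Big[\log\det(I+\delta_k)-\log\det\big(I+\tfrac1n\Gamma^{1/2}Q_k\Gamma^{1/2}\big)\Big].$$
Expand each logarithm to first order. The remainders total $O_*(\varrho^6)$. Since $\mathbb E_k\operatorname{tr}\delta_k=\frac1n\operatorname{tr}(Q_k-I)\Gamma$,
$$\log|\det\mathcal L_n|=-\operatorname{tr}\Gamma+\sum_k(\operatorname{tr}\delta_k-\mathbb E_k\operatorname{tr}\delta_k)+O_*(\varrho^6)=-\operatorname{tr}\Gamma+O_*(\varrho^6).$$
As $-\operatorname{tr}\Delta^0=\operatorname{tr}S$ and $\gamma$ is arbitrarily small, (a) follows.

For deterministic unit vectors $u,w$, expanding $D_k$ gives
$$w^*d_ku\lesssim\varrho^2M^{-1}+\varrho^3M^{-1/2}\big(|P_k^*u|+|P_k^*w|\big),\qquad w^*s_ku\lesssim\varrho^3M^{-1/2}|P_k^*u|\,|P_k^*w| .$$
By (5) and (7), $w^*(G_n-G_0)u\lesssim\varrho^5M^{-1/2}$. With Step 3 and Lemma 1, this proves (b).

### E. Proof of (c)

Identify $h\in\mathcal V$ with $0\oplus h$. Put
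$$\bar G_k=G_k+\sum_{j>k}P_jP_j^*,\qquad\bar G_k'=G_k'+\sum_{j\ge k}P_jP_j^*,\qquad q_k(h)=\operatorname{tr}(h\bar G_kh\bar G_k).$$
Then $q_0=0$, and $q_n(h)=\langle h,\mathcal Kh\rangle$ w.o.p. We have $\bar G_k=\bar G_k'-U_k\omega_kU_k^*$ and $\bar G_k'hP_k=0$. With $\Xi_k=G_k'-G_{k-1}$, this gives
$$q_k(h)-q_{k-1}(h)=\big|\omega_k^{1/2}U_k^*hU_k\omega_k^{1/2}\big|^2-2\big(m_k(h)-\mathbb E_km_k(h)\big)+2\operatorname{tr}(h\bar G_k'hr_k)-\operatorname{tr}(h\Xi_kh\Xi_k),$$
where $m_k(h)=\operatorname{tr}(h\bar G_k'hW_k\omega_kW_k^*)$.

Let $W_{ik}=P_i^*W_k\,1_{\{k\le\tau\}}$, which is $O_*(\varrho M^{-1/2})$. Then
$$|m_k(h)|\le2\|\bar G_k'\|\max_i\|W_{ik}\|^2\,|h|^2 .$$
So $m_k$, viewed as a symmetric operator on $\mathcal V$, is $O_*(\varrho^3/M)$. By (5) and (7), the last three terms sum over $k$ to a quadratic form of norm $O_*(\varrho^6M^{-1/2})$.

Next, $U_k^*hU_k=h_k+(\mathcal Nh)_k$, where $(\mathcal Nh)_k=\sum_{i<k}W_{ik}^*h_iW_{ik}$. Since $\omega_k\succeq\frac23I$, we get w.o.p., simultaneously for all $h$,
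$$\langle h,\mathcal Kh\rangle\ge\tfrac49|(I+\mathcal N)h|^2-\varrho^7M^{-1/2}|h|^2 .\tag{12}$$

It remains to invert $I+\mathcal N$. The adjoint is $(\mathcal N^*h)_i=\sum_{k>i}W_{ik}h_kW_{ik}^*$. By (6), (10) and (11), w.o.p.
$$\mathbb E_k[W_{ik}f_kW_{ik}^*]=\tfrac1nP_i^*G_k'J\Lambda J^*G_k'P_i\preceq\frac{f_i}{\epsilon n}\qquad(i<k).$$
Let $a_k=e^{-4k/(\epsilon n)}$, so that $\frac1{\epsilon n}\sum_{k>i}a_k\le a_i/4$. Applying (5) to the centered terms, we get w.o.p.
$$\sum_{k>i}a_kW_{ik}f_kW_{ik}^*\preceq\tfrac14a_if_i+O_*(\varrho^2M^{-1/2})\preceq\tfrac12a_if_i .$$
Hence $\mathcal N^*$ has norm at most $1/2$ for the norm
$$|h|_\circ=\inf\{t:\ \pm h_k\preceq t\,a_kf_k\text{ for all }k\}.$$
By Cauchy–Schwarz, $|\mathcal N^*h|_\circ\le O_*(\varrho^2M^{-1/2})|h|$. Also $|h|\le O_*(M^{1/2})|h|_\circ$. The identity
$$(I+\mathcal N^*)^{-1}=I-(I+\mathcal N^*)^{-1}\mathcal N^*$$
therefore shows that $\|(I+\mathcal N)^{-1}\|\le\varrho^3$ w.o.p. Inserting this in (12) gives $\mathcal K\succeq\frac13\varrho^{-6}$. Since $\gamma$ is arbitrarily small, (c) follows. ∎

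## Appendix C. Proof of Theorem 2

Work at $\Delta^0$. Proposition 1 gives $\|g\|=\tilde O(M^{-1/2})$ and $|g|=\tilde O(1)$. So $\theta=\mathcal K^{-1}g$ satisfies $|\theta|=\tilde O(1)$. In terms of $b\times b$ blocks,
$$C_{ii}\theta_iC_{ii}=g_i-\sum_{j\ne i}C_{ij}\theta_jC_{ji}.$$
By (b) and Cauchy–Schwarz, $\|\theta\|=\tilde O(M^{-1/2})$. Hence $\Theta=O^*\theta O$ satisfies $\|\Theta\|=\tilde O(M^{-1/2})$ and $|\Theta|=\tilde O(1)$.

Lemma 2 now shows that every feasible $\Delta^0+h$ satisfies
$$F(\Delta^0+h)-F(\Delta^0)=\chi(\Theta)-\chi(R)\le|\Theta|^2=\tilde O(1).$$
Together with (a), this identifies the supremum of $F$ as in (2).

Suppose $F(\Delta^0+h)\ge F(\Delta^0)$. Then $\chi(R)\le|\Theta|^2$. Since $x-\log(1+x)\ge\frac14\min(x^2,|x|)$, we get $|R|=\tilde O(1)$. Thus $|O^*hO|=\tilde O(1)$, and (c) gives $|h|=\tilde O(1)$.

This superlevel set is therefore bounded. It is closed, because $F\to-\infty$ at the boundary of the feasible set. By (c), $h\mapsto\Pi^{1/2}h\Pi^{1/2}$ is injective on $\mathcal V$, so $F$ is strictly concave. This proves existence, uniqueness and (3).

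Finally, $\operatorname{tr}\Omega(S-\Sigma)=\sum_k(\psi_k-\mathbb E\psi_k)$ with $\psi_k\lesssim1$. This sum is $\tilde O(M^{1/2})$, which gives (4). ∎

## Appendix D. Proofs of Theorems 1 and 3

**Theorem 1.** Under the on-off law, condition on the number $m$ of active samples. Then $m/M\to\alpha$ in probability, and we may assume $m\geq N$.

A standard Gaussian $N\times M$ matrix can be written as $W^{1/2}U$. Here $W$ is Wishart with $M$ degrees of freedom, and $U$ is an independent Haar matrix with orthonormal rows. Let $V=UE_mU^*$, where $E_m$ projects onto $m$ coordinates. Then $\alpha MS$ has the law of $W^{1/2}VW^{1/2}$.

This matrix and $V^{1/2}WV^{1/2}$ have the same eigenvalues, and both laws are invariant under unitary conjugation. The two laws are therefore equal. So $S$ is distributed as the sample covariance of $M$ Gaussian samples with the random covariance $\Sigma'=V/\alpha$.

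By asymptotic freeness of Haar-rotated projections, in probability,
$$\tfrac1N\operatorname{tr}\Sigma'\to1,\qquad\tfrac1N\operatorname{tr}(\Sigma'-I)^2\to c(1-\alpha)/\alpha>0 .$$
The function $x\mapsto\log(1+1/x)$ is strongly convex on $(0,1/\alpha]$. Hence, for some $\kappa_0>0$, $\mathcal I(\Sigma')\ge\log2+3\kappa_0$ with probability tending to one. The on-off law has $\mathcal I=\log2$. Since $S$ has the same law in both models, the two error probabilities sum to at least $1-o(1)$. ∎

**Theorem 3.** The value of $\lambda$ follows from $\mathbb E(z^*Zz)^2=(\operatorname{tr}Z)^2+|Z|^2$ for $z\sim\mathcal{CN}(0,I)$. Let $r=\lfloor(1-\epsilon/2)N\rfloor$. The number $m$ of active samples is at most $r$ with probability tending to one.

Consider the two priors $\Sigma=tUU^*+\eta I$, for $\eta\in\{1,3\}$, where $U$ is a Haar $N\times r$ isometry. Given the activity pattern, the active columns multiplied by $\sqrt{\alpha/t}$ have the law of
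$$UZ+\sqrt{\eta/t}\,Z',$$
with $Z$ and $Z'$ independent standard Gaussian matrices of sizes $r\times m$ and $N\times m$.

For $m\le r$, the matrix $UZ$ has a Lebesgue density, because it is left unitarily invariant and its Gram matrix has a density. Translations are continuous in $L^1$. So, as $t\to\infty$ with $N$ fixed, both conditional laws converge in total variation to the law of $UZ$.

Meanwhile $\mathcal I\to(1-r/N)\log(1+1/\eta)$. The two limits differ by at least $\frac\epsilon2\log\frac32>\epsilon/6$. Taking $t$ large enough for each $N$ proves the claim. ∎

## Appendix E. Proofs of Theorems 4 and 5

**Theorem 4.** Since $\psi_1\lesssim1$, for all $\kappa',q>0$ and large $M$,
$$\mathbb E(\psi_1-\mathbb E\psi_1)^4\le M^{\kappa'}\operatorname{Var}\psi_1+M^{-q}.$$
This gives Lyapunov's condition and the consistency of the empirical variance of the $\psi_k$. By (3), $\sum_k(\hat\psi_k-\psi_k)^2=\tilde O(1)$. Part 1 now follows from (4).

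For part 2, let $\psi'=\min(\psi_1,M^{\kappa/2})$ and $\phi=\sqrt n(\psi'-\mathbb E\psi')/\sigma$. Then
$$\mathbb E\phi^2\to1,\qquad\sup|\phi|=o(\sqrt n),\qquad\sqrt n\,\mathbb E[\phi\psi_1]\sim\sigma .$$
Let $P_t$ have density $1+t\phi/\sqrt n$ with respect to the packet law. This family is locally asymptotically normal with unit information. For bounded $t$, it satisfies Assumptions 1–3 with slightly changed constants, and $\sigma(P_t)\sim\sigma$.

By Cauchy–Schwarz, $\Xi=\Sigma^{-1/2}(\Sigma_t-\Sigma)\Sigma^{-1/2}$ has $\|\Xi\|=O(n^{-1/2})$. Thus $|\Xi|^2=O(b)$, and
$$N\big(\mathcal I(P_t)-\mathcal I(P_0)\big)=-\operatorname{tr}\Omega(\Sigma_t-\Sigma)+O(|\Xi|^2)=-t\sigma+o(\sigma).$$
The local asymptotic minimax theorem [20, Ch. 8] gives the lower bound. Part 1, applied along any bounded sequence of values of $t$, gives equality for $\hat{\mathcal I}$. ∎

**Theorem 5.** The eigenvalues of $\Pi$ lie in $[0,1]$, and at least $M-N$ of them equal $1$. The optimality equation for $\hat y$ is $\operatorname{tr}C_{\rm G}=M$. It follows that $1-N/M\le\hat y\le1$ and $\Pi\preceq C_{\rm G}\preceq\hat y^{-1}I$. This gives the bounds on $v$.

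Now let the samples be Gaussian, and put $\Delta^{\rm G}=(\hat y-1)I$. It suffices to prove, for each deterministic $A\succeq0$, that
$$\hat L(A)-F(\Delta^{\rm G})=v/2+o_P(1).\tag{13}$$

We first compare the two maximizers. By Gaussian concentration, $\Delta^0=(y_0-1)I+e$, with $y_0$ deterministic and $|e|=\tilde O(1)$. Let $C^0=C(\Delta^0)$. The resolvent identity $C_{\rm G}-C^0=C_{\rm G}(\Delta^0-\Delta^{\rm G})C^0$ and Proposition 1(b) give
$$(y_0-\hat y)\operatorname{tr}(C_{\rm G}C^0)=M-\operatorname{tr}C^0-\operatorname{tr}(C_{\rm G}eC^0)=\tilde O(M^{1/2}).$$
Since $\Delta^0\preceq0$, we have $C^0\succeq\Pi$, so $\operatorname{tr}(C_{\rm G}C^0)\ge M-N$. Thus $y_0-\hat y=\tilde O(M^{-1/2})$. With (3), this gives $|\hat\Delta-\Delta^{\rm G}|=\tilde O(1)$.

From now on, $C$, $g$ and $\mathcal K$ are evaluated at $\Delta^{\rm G}$, and we condition on the spectrum of $C$. Then $C$ is a Haar conjugate of a bounded diagonal matrix, and $\mathbb EC=I$. We use the logarithmic Sobolev inequality on $U(M)$, whose constant is $O(1/M)$ [21]. It implies that the entries of $C-I$ and $C^2-(1+v)I$ have $L^p$ norms $O(M^{-1/2})$. It also implies $\operatorname{Var}\varphi\le KM^{-1}\mathbb E|\nabla\varphi|^2$ for smooth functions $\varphi$ of $C$.

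A direct computation gives $\mathbb E|g|^2=Mv/(M+1)$, and the variance bound gives $\operatorname{Var}|g|^2=O(1/M)$. So $|g|^2=v+o_P(1)$.

Next, $(\mathcal Kg)_i=C_{ii}^2g_i+w_i$, where $w_i=\sum_{j\ne i}|C_{ij}|^2g_j$. We have
$$\mathbb E|\nabla w_i|^2\le K\sum_{j\ne i}\mathbb E\big(|C_{ij}|^2g_j^2+|C_{ij}|^4\big)=O(1/M),$$
so $\operatorname{Var}w_i=O(M^{-2})$. Because $\sum_jg_j=0$,
$$\sum_iw_i=\sum_jg_j\big((C^2)_{jj}-C_{jj}^2-v\big),$$
and this has mean $O(1)$. By permutation symmetry, $\mathbb Ew_i=O(1/M)$. Therefore $|g-\mathcal Kg|=O_P(M^{-1/2})$.

Apply Lemma 2 with $\theta=g$. Then $\|\Theta\|=o_P(1)$, and
$$\chi(\Theta)=\tfrac12\langle g,\mathcal Kg\rangle+o_P(1)=v/2+o_P(1).$$
The choice $h=\hat\Delta-\Delta^{\rm G}$ gives the upper bound in (13). The choice $h=-g$ is feasible with probability tending to one and gives $R=-\Theta^2$. Then $\chi(R)=o_P(1)$, which gives the lower bound. ∎
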